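\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\bmax}{\beta_{\max}}

\title[GIT stability of smooth weighted pointed curves]{A short proof of GIT stability for smooth weighted pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A smooth curve of genus $g\geq 1$ embedded by a complete linear system of degree $d\geq 2g+1$ is Chow stable by work of Mumford \cite{Mum}, and asymptotically Hilbert stable by work of Gieseker \cite{G}. Marked points turned out to be much harder. Baldwin reached them by an induction which attaches elliptic tails \cite{BS}. Swinarski \cite{Sw} then treated smooth curves with distinct weighted points directly, through a long analysis of a filtration and of an approximation to it. Later Li and Wang \cite{LW} settled Chow stability for weighted pointed nodal curves of sufficiently large degree. Their route passes through Hilbert--Samuel multiplicities, Newton polygons, a reduction to ``staircase'' one-parameter subgroups, and linear programming.

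This paper proves Swinarski's theorem in two steps of about a page each. An exact sequence produces a basis whose weight is controlled by the area under some convex polygons, and convexity then bounds that area. The argument gives stability of the $m^{th}$ Hilbert point for every $m$ beyond an explicit bound, and it works down to $d=2g+1$ with no condition on the total weight of the points.

The theorem as stated in \cite{Sw} needs a correction. Its hypotheses admit genus zero, marked plane cubics, and some embeddings with $d\leq 2g$, and there are counterexamples of all three kinds. We give these examples and prove a corrected statement in each of the three situations.

\section*{Introduction}

We work over $\mathbb{C}$ with the following data:
\begin{itemize}
\item a smooth connected curve $C\subset\Pro^N$ of genus $g$ and degree $d$, embedded by a complete linear system;
\item distinct points $P_1,\dots,P_n\in C$;
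\item rational linearizing weights $0\leq\beta_i<\frac12$, with sum $\beta$ and maximum $\bmax$ (both zero if $n=0$).
\end{itemize}
Our $\beta_i$ is the number written $\gamma b_i$ in \cite{Sw}. All references to that paper are to the arXiv version.

Theorem 7.1 of \cite{Sw} asserts that $(C,P_1,\dots,P_n)$ is stable in degree $m=(u+1)v$ for $u\geq u_0$ and $v\geq v_0(u)$, with bounds independent of the curve, the points and the embedding. Its hypotheses are:
\begin{itemize}
\item $N\geq 2g-2$, when $n=0$;
\item $N\geq 2g-1$ or $\beta>\frac{g-1}{N}$, when $n\geq1$ and $g\geq2$.
\end{itemize}
Our Theorem \ref{main} gives stability for all $m>32d^3/(1-2\bmax)$, assuming only that $g\geq1$ and $d\geq\max(2g+1,4)$.

The hypotheses of \cite{Sw} allow three situations outside this range, and Theorem \ref{rest} deals with them. In genus zero it gives a necessary and sufficient condition. For plane cubics it gives a sharp bound on the weight of a marked flex. For $d\leq2g$ it proves stability of all pointed canonical curves, and of all other embeddings once $\frac{g-1}{N}$ is replaced by a corrected threshold. We do not classify the stable noncanonical embeddings with $d\leq 2g$ below that threshold.

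The idea is as follows. A one-parameter subgroup (1-PS) determines a Newton polygon at each zero of its coordinate of lowest weight. Let $A$ be the total signed area under these polygons. Adding monomials to a span one at a time, in order of weight, yields a basis of $H^0(C,\OO(m))$ of weight at most $Am^2+O(m)$. By the trapezoid rule, $A$ is a sum of $d$ values of the polygons minus half of the height of each polygon. These halves pay for the marked points, and the $d$ values are bounded using Riemann--Roch, Clifford's theorem and convexity.

Section \ref{setup} recalls the numerical criterion, and Section \ref{review} the classical bound on base loci. Section \ref{examples} contains the counterexamples and is not used in the proof. The basis is constructed in Section \ref{basis}, the area is bounded in Section \ref{bounding}, and the theorems follow in Section \ref{stability}. Schematically:
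\[
\begin{array}{c}
\mbox{a 1-PS}\\ \Downarrow\\
\mbox{convex polygons of total width $d$ and signed area $A$}\\ \Downarrow\\
\mbox{a basis of weight at most $Am^2+8d^3m$}\\ \Downarrow\\
\mbox{stability, since $A$ is negative enough to absorb the marked points.}
\end{array}
\]

\subsection*{Credits}
The bound on base loci and the trapezoid estimate of Lemma \ref{convexity}(c) go back to Mumford \cite{Mum} and Gieseker \cite{G}. Taking spans of spaces of monomials is the key idea of \cite{Sw}, where it is attributed to Morrison. The use of a saved half to pay for each marked point also comes from \cite{Sw}. Section 8.3 of that paper proposes using a lower envelope at each point, but leaves the required estimate open. Li and Wang \cite[\S2]{LW} express the Chow weight through the same polygons, and Proposition \ref{weight} is an effective, one-sided version of their formula for Hilbert points. Ross and Thomas \cite{RT} also argue point by point, for unpointed curves. GIT for pointed rational normal curves and for marked cubics is studied in \cite{GJM} and \cite{Good}, and no novelty is claimed for the statements in those two cases. The simplifications offered here are the induction in Lemma \ref{span} and the proof of Proposition \ref{area}. No stability result from these papers is used.

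\section{The GIT setup}\label{setup}

\subsection{The parameter space and its linearizations}
Put $P(t)=dt-g+1$ and $V=H^0(C,\OO(1))$. The pointed curve is a point of the incidence locus $I\subset\Hilb(\Pro^N,P(t))\times(\Pro^N)^n$, on which $SL(N+1)$ acts.

We always take $m>d^2$. This exceeds the Gotzmann number $\binom d2-g+1$, so the Hilbert scheme has a Pl\"ucker embedding in $\Pro(\bigwedge^{P(m)}\Sym^mV)$ \cite{Gotz}. Let $L_m$ be the product of the Pl\"ucker bundle with the bundles $\OO(\beta_im^2)$ on the $n$ projective spaces, raised to a power if there are denominators. This is the linearization of \cite{Sw}.

We use one standard fact, a weak form of the regularity bound for integral nondegenerate curves \cite[Theorem 1.1]{GLP}. For every $k\geq d-1$,
\begin{equation}\label{regularity}
\Sym^kV\to H^0(C,\OO(k))\ \mbox{ is surjective}\quad\mbox{and}\quad H^1(C,\OO(k))=0.
\end{equation}

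\subsection{The numerical criterion}
Let $\lambda$ be a nontrivial 1-PS of $SL(V)$. Choose a basis $x_0,\dots,x_N$ of $V$ on which it acts with weights $r_0\geq\dots\geq r_N$, where $\sum r_j=0$. Let $w(m)$ be the least total weight of a set of monomials in the $x_j$ which restricts to a basis of $H^0(C,\OO(m))$. Put
\[
\rho_Q=\min\{r_j: x_j(Q)\neq0\}\quad(Q\in C),\qquad
\mu(\lambda)=w(m)+m^2\sum_{i=1}^n\beta_i\rho_{P_i}.
\]
The nonzero Pl\"ucker coordinates of $C$ correspond to the monomial bases. So the Hilbert--Mumford criterion \cite[Theorem 2.1]{GIT} says that the pointed curve is $L_m$-stable if and only if $\mu(\lambda)<0$ for every nontrivial $\lambda$.

Only the sign of $\mu$ matters, so we rescale the weights to have $r_N=-1$. Then
\begin{equation}\label{normal}
r_0+\dots+r_{N-1}=1,\qquad 0<r_0\leq N\leq d .
\end{equation}

\section{A review of base loci}\label{review}

Let $D_j$ be the divisor of common zeros of $x_j,\dots,x_N$ on $C$, and let $d_j$ be its degree. Thus $0=D_0\leq D_1\leq\dots\leq D_N=\divi x_N$. Since $C$ is embedded, $d_1\leq1$.

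The bundle $\OO(1)(-D_j)$ has at least $N+1-j$ independent sections. If it is nonspecial, Riemann--Roch and the inequality $N\geq d-g$ give $d_j\leq j$. If it is special, Clifford's theorem gives $2(N-j)\leq d-d_j$. In either case
\begin{equation}\label{clifford}
d_j\leq\max(j,\ d-2N+2j).
\end{equation}
When $d\geq2g+1$ we write $\delta_j$ for the right hand side. Then $N=d-g\geq g+1$, so $\delta_0=0$, $\delta_1=1$, $\delta_N=d$, and
\begin{equation}\label{steps}
\delta_{j+1}-\delta_j=\begin{cases}1,&0\leq j<N-g,\\ 2,&N-g\leq j<N.\end{cases}
\end{equation}

\section{Why some cases must be excluded}\label{examples}

\subsection{A lower bound for $\mu$}
Give a basis $x_0,\dots,x_N$ integer weights $s_j$ with minimum $0$ and mean $\bar s$. In this section only, $\lambda$ has the weights $s_j-\bar s$, not rescaled. Suppose that $F=\sum f_QQ$ is an effective divisor with $\ord_Qx_j+s_j\geq f_Q$ for all $j$ and $Q$.

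A monomial of degree $m$ and $s$-weight at most $t$, where $t\geq0$, vanishes on $F_t=\sum\max(mf_Q-t,0)\,Q$. We have $\deg F_t\leq dm$, so $h^0(\OO(m)(-F_t))\leq dm-\deg F_t+1$. Hence at least $\deg F_t-g$ members of any monomial basis have $s$-weight greater than $t$. Summing over the integers $0\leq t<m\max f_Q$ gives
\begin{equation}\label{lower}
\mu(\lambda)\geq\sum_Q\binom{mf_Q+1}{2}-gm\max_Q f_Q+m^2\sum_i\beta_if_{P_i}-\bar s\bigl(mP(m)+\beta m^2\bigr).
\end{equation}
The coefficient of $m^2$ on the right is
\[
\Lambda=\tfrac12\sum_Qf_Q^2+\sum_i\beta_if_{P_i}-\bar s(d+\beta).
\]
If $\Lambda>0$, the pointed curve is unstable for all large $m$. All four examples below satisfy the hypotheses of \cite[Theorem 7.1]{Sw}.

\subsection{Example 1: genus zero}
Take $F=dP_1$, $\ord_{P_1}x_j=j$ and $s_j=d-j$. The right hand side of \eqref{lower} equals $m^2d(\beta_1-\frac12\beta)$, so stability fails if $2\beta_1\geq\beta$. When $n=0$, the same computation at any point shows that stability fails.

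\subsection{Example 2: a cubic with a marked flex}
Let $P_1$ be a flex of a plane cubic. Take $F=3P_1$, coordinates vanishing at $P_1$ to orders $0,1,3$, and $s=(3,2,0)$. Then $\Lambda=\frac16(18\beta_1-10\beta-3)$. For $n=1$ this is positive when $\frac38<\beta_1<\frac12$.

\subsection{Example 3: degree $2g$}
Let $C$ be hyperelliptic of genus $g\geq9$, and let $z$ be a function of degree two with distinct poles $P_1,P_2$. Put
\[
F=(g+2)P_1+(g-2)P_2\sim K_C+3P_1-P_2 .
\]
Since $P_1$ is not a Weierstrass point, $h^0(3P_1)=1$, and so $h^0(F-K_C)=0$. By Riemann--Roch, $F$ is very ample, with $d=2g$ and $N=g$.

Extend $1,z,\dots,z^{g-2}$ to a basis of $H^0(F-P_1)$ and then of $H^0(F)$. Use the weights $0,1,\dots,g-2,g+1,g+2$, which bound the pole orders of these functions. Then $\bar s=\frac g2+\frac4{g+1}$. Take $n=2$ and $\beta_1=\beta_2=\alpha$, with $\frac{g-1}{2g}<\alpha<\frac12$. Then $\beta>\frac{g-1}N$, but
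\[
\Lambda=4+g\alpha-\frac{8(g+\alpha)}{g+1}>g\alpha-4>0 .
\]

\subsection{Example 4: a special embedding}
A smooth curve of type $(3,8)$ on a smooth quadric has $d=11$ and $g=14$. It is linearly normal in $\Pro^3$ because $H^1(\Pro^1\times\Pro^1,\OO(-2,-7))=0$. Let $F$ consist of eight distinct points cut out by a line on the quadric. Mark these and one more point, each with weight $\alpha$, where $\frac{13}{27}<\alpha<\frac12$. Then $\beta>\frac{13}3=\frac{g-1}N$. Take $s=(1,1,0,0)$, with $x_2,x_3$ defining the line. Then $\Lambda=\frac12(7\alpha-3)>0$.

\smallskip
{\it Remark.} These examples can be traced to the estimate preceding Lemma 6.2 of \cite{Sw}. It presupposes $1\leq g\leq N$, and its correction term $r_{N-g+1}+\dots+r_N$ should begin with $r_{N-g}$.

\section{Newton polygons and the weight of a basis}\label{basis}

\subsection{The polygons}
Write $D_N=\sum e_QQ$, so that $\sum e_Q=d$. From now on, sums over $Q$ run over the support of $D_N$. At every other point, $\rho_Q=-1$.

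\begin{definition}
For $Q$ in the support of $D_N$, let $\phi_Q\colon[0,e_Q]\to\mathbb{R}$ be the lower convex envelope of those points $(\ord_Qx_j,\,r_j)$ for which $\ord_Qx_j\leq e_Q$. Put
\[
A=\sum_Q\int_0^{e_Q}\phi_Q .
\]
\end{definition}

The function $\phi_Q$ is convex, nonincreasing, and linear between consecutive integers. The multiplicity of $Q$ in $D_j$ is the order at $Q$ of one of $x_j,\dots,x_N$, so
\begin{equation}\label{phi}
\phi_Q(0)=\rho_Q,\qquad \phi_Q(e_Q)=-1,\qquad \phi_Q(\mult_QD_j)\leq r_j .
\end{equation}

\subsection{Adding one monomial at a time}
Put $k=m-d$ and $R=H^0(C,\OO(d))$. List the monomials of degree $k$ as $M_0=x_N^k,M_1,M_2,\dots$ in order of increasing weight, breaking ties so that higher powers of $x_N$ come first. Let $E_\ell$ be the divisor of common zeros of $M_0,\dots,M_\ell$ on $C$. These divisors decrease from $kD_N$ to $0$.

\begin{lemma}\label{span}
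$M_0R+\dots+M_\ell R=H^0(C,\OO(m)(-E_\ell))$ for every $\ell$.
\end{lemma}

\begin{proof}
Write $G=\divi M_\ell$. Then $M_\ell R=H^0(\OO(m)(-G))$, which settles $\ell=0$. For $\ell>0$ put $G'=\max(E_{\ell-1},G)$. Since $E_\ell=\min(E_{\ell-1},G)$, there is an exact sequence
\[
0\to\OO(m)(-G')\to\OO(m)(-E_{\ell-1})\oplus\OO(m)(-G)\to\OO(m)(-E_\ell)\to0 .
\]
Some $x_j$ with $j<N$ divides $M_\ell$, and $M_\ell x_N/x_j$ occurs earlier in the list. Hence $G'\leq\divi(M_\ell x_N)$. So $\OO(m)(-G')$ contains a copy of $\OO(d-1)$, and its $H^1$ vanishes by \eqref{regularity}. The sequence is therefore exact on global sections, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{weight}
$w(m)\leq Am^2+8d^3m$.
\end{proposition}

\begin{proof}
Call the space in Lemma \ref{span} $U_\ell$. It has codimension $\deg E_\ell$, because $E_\ell\leq kD_N$ and $H^1(\OO(d))=0$. By \eqref{regularity} and \eqref{normal}, $M_\ell R$ is spanned by monomials of weight at most $\wt M_\ell+d^2$. Choose a basis of $U_0$ among such monomials, and extend it successively to $U_1,U_2,\dots$. Since $\wt M_0<0$, we get
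\[
w(m)-d^2P(m)\leq\sum_{\ell\geq1}\deg(E_{\ell-1}-E_\ell)\wt M_\ell=\sum_Q\sum_{c=0}^{ke_Q-1}w_Q(c).
\]
Here $w_Q(c)$ is the weight of the first monomial in the list whose order at $Q$ is at most $c$.

Suppose $c/k$ lies under the edge of $\phi_Q$ whose left and right ends come from the coordinates $x$ and $x'$. Write $c=(k-t)\ord_Qx+t\ord_Qx'$ with $t\in[0,k]$. The monomial $x^{k-\lfloor t\rfloor}(x')^{\lfloor t\rfloor}$ has order at most $c$ at $Q$. Any two of the $r_j$ differ by at most $d+1$, so
\[
w_Q(c)\leq k\phi_Q(c/k)+d+1 .
\]
As $\phi_Q$ is nonincreasing, comparing a Riemann sum with the integral gives
\[
\sum_{c=0}^{ke_Q-1}k\phi_Q(c/k)\leq k^2\int_0^{e_Q}\phi_Q+k(d+1).
\]
There are $kd$ pairs $(Q,c)$ and at most $d$ points $Q$. Hence
\[
w(m)\leq k^2A+2kd(d+1)+d^2(dm+1).
\]
The last two terms total at most $6d^3m$. Finally, $A\geq-d$ gives $k^2A\leq m^2A+2d^2m$.
\end{proof}

\section{Bounding $T$}\label{bounding}

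The worst possible marking places weight $\frac12$ at every point with $\rho_Q>0$. Let $q$ be the number of these points, and put
\[
T=A+\tfrac12\sum_Q\max(\rho_Q,0).
\]
Our goal is $T\leq0$.

\subsection{Consequences of convexity}
Arrange the $d$ numbers $\phi_Q(c)$, for integers $0\leq c<e_Q$, in a list $y_1\geq\dots\geq y_d$, and let $S$ be their sum. The trapezoid rule with unit steps is exact for $\phi_Q$, so
\begin{equation}\label{trap}
A=S-\tfrac12\sum_Q(\rho_Q+1),\qquad
T=S-\tfrac12\sum_Q\min(1,\rho_Q+1)\leq S-\frac q2 .
\end{equation}

\begin{lemma}\label{convexity}
\begin{enumerate}
\item[(a)] If $h>d_j$, then $y_h\leq r_j$.
\item[(b)] If $r_0\leq1$ and $h+h'>d+q$, then $y_h+y_{h'}\leq0$.
\item[(c)] Let $\delta_j\geq d_j$ be any numbers with $\delta_0=0$ and $\delta_N=d$. For every sequence of indices $0=j_0<\dots<j_p=N$,
\[
A\leq\sum_{t=0}^{p-1}\tfrac12(r_{j_t}+r_{j_{t+1}})(\delta_{j_{t+1}}-\delta_{j_t}).
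\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{phi}, $\phi_Q(c)>r_j$ forces $c<\mult_QD_j$. So at most $d_j$ entries of the list exceed $r_j$.

(b) We may assume $h\leq h'$ and $y_h>0$. At most $q$ of the entries $y_1,\dots,y_h$ have the form $\phi_Q(0)$, so at least $h-q$ have the form $\phi_Q(c)$ with $0<c<e_Q$. By convexity,
\[
\phi_Q(c)+\phi_Q(e_Q-c)\leq\rho_Q-1\leq0 .
\]
Reflecting $c$ to $e_Q-c$ therefore produces at least $h-q$ entries which are at most $-y_h$. Since $h'>d-(h-q)$, we get $y_{h'}\leq-y_h$.

(c) Subdivide $[0,e_Q]$ at the points $\mult_QD_{j_t}$. The trapezoid rule overestimates the integral of a convex function. Using \eqref{phi} and summing over $Q$, we obtain the inequality with $d_j$ in place of $\delta_j$. For $0<t<p$ the coefficient of $d_{j_t}$ in that sum is $\frac12(r_{j_{t-1}}-r_{j_{t+1}})\geq0$, so we may increase $d_{j_t}$ to $\delta_{j_t}$.
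\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{area}
If $g\geq1$ and $d\geq\max(2g+1,4)$, then $T\leq0$.
\end{proposition}

\begin{proof}
Suppose $T>0$. Then $S>q/2$ by \eqref{trap}, so $y_1>0$ and $q\geq1$. Lemma \ref{convexity}(c) for the indices $0,N$ gives $T\leq\frac d2(r_0-1)+\frac q2r_0$, and hence
\begin{equation}\label{r0large}
r_0>\frac d{d+q}.
\end{equation}

{\it Case A: $q\geq2$.} The steps \eqref{steps} are nondecreasing, and the weights are nonincreasing. So Lemma \ref{convexity}(a), Chebyshev's sum inequality and \eqref{normal} give
\begin{equation}\label{cheb}
S\leq r_0+\sum_{j=1}^{N-1}(\delta_{j+1}-\delta_j)r_j\leq r_0+\frac{d-1}{N-1}(1-r_0).
\end{equation}
Here $1\leq\frac{d-1}{N-1}\leq2$. Since $S>1$, it follows that $r_0<1$ and $q/2<S\leq2-r_0$. This excludes $q\geq4$. It also excludes $q=3$, for then $r_0>\frac12$ by \eqref{r0large}. Thus $q=2$.

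The entries $y_{\delta_j+1}$, for $0\leq j<N$, have sum at most $r_0+\dots+r_{N-1}=1$. The remaining entries have the indices
\[
d-2g+2,\quad d-2g+4,\quad\dots,\quad d .
\]
Match this sequence with its reverse. Matched indices add up to $2d-2g+2>d+2$, so these entries have sum at most $0$ by Lemma \ref{convexity}(b). Hence $S\leq1$, a contradiction.

\smallskip
{\it Case B: $q=1$.} Now $T\leq A+\frac12r_0$. Apply Lemma \ref{convexity}(c) with all the indices, and subtract $\sum r_j=0$. By \eqref{steps}, the result is
\[
0<T\leq\tfrac12r_{N-g}+\sum_{N-g<j<N}r_j .
\]
Thus $r_{N-g}>0$, and the right hand side is at most $\frac12r_1+r_2+\dots+r_{N-1}$. By \eqref{normal}, this gives
\begin{equation}\label{r0small}
r_0+\tfrac12r_1<1 .
\end{equation}
We claim that $r_1<\frac13$. If $d\geq5$, then $r_0>\frac56$ by \eqref{r0large}, and the claim follows from \eqref{r0small}. If $d=4$, then $g=1$, $N=3$ and $r_2>0$, so $r_1\leq1-r_0<\frac15$. Finally, Lemma \ref{convexity}(c) for the indices $0,1,N$ gives
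\[
T\leq r_0+\tfrac12r_1+\frac{d-1}2(r_1-1)<1-\frac32\cdot\frac23=0,
\]
again a contradiction.
\end{proof}

\section{GIT stability of smooth pointed curves}\label{stability}

\subsection{The stability theorem}
Put $\Phi=A+\sum\beta_i\rho_{P_i}$. Proposition \ref{weight} says that
\begin{equation}\label{mubound}
\mu(\lambda)\leq\Phi m^2+8d^3m .
\end{equation}

\begin{theorem}\label{main}
Let $C\subset\Pro^N$ be a smooth curve of genus $g\geq1$, embedded by a complete linear system of degree $d\geq\max(2g+1,4)$. Let $P_1,\dots,P_n$ be distinct points of $C$, where $n\geq0$, with linearizing weights $0\leq\beta_i<\frac12$. Then $(C,P_1,\dots,P_n)$ is $L_m$-stable for every integer
\[
m>\frac{32d^3}{1-2\bmax}.
\]
\end{theorem}

\begin{proof}
First, $A\leq-\frac14$. If some $\rho_Q\geq\frac12$, this follows from $T\leq0$. Otherwise convexity gives $A\leq\sum\frac12e_Q(\rho_Q-1)\leq-\frac d4$. Next, since the $P_i$ are distinct and $T\leq0$,
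\[
\sum_i\beta_i\rho_{P_i}\leq\bmax\sum_Q\max(\rho_Q,0)\leq-2\bmax A .
\]
Therefore $\Phi\leq(1-2\bmax)A\leq-\frac14(1-2\bmax)$, and \eqref{mubound} gives $\mu(\lambda)<0$.
\end{proof}

\subsection{The remaining cases}
Suppose $g\geq2$ and $N\geq2g-2$. Then $N\geq g+1$; for $g=2$ this holds because no smooth plane curve has genus two. Hence $\OO(1)$ is nonspecial and $d\geq2g+1$. So Theorem \ref{main} contains \cite[Theorem 7.1]{Sw} except in genus zero, for plane cubics, and when $d\leq2g$ and $\beta>\frac{g-1}N$. These are the three situations in which Section \ref{examples} found counterexamples. The same estimates give corrected statements.

\begin{theorem}\label{rest}
Let $C\subset\Pro^N$ be a smooth curve embedded by a complete linear system, with distinct marked points and weights $0\leq\beta_i<\frac12$. Assume one of the following:
\begin{enumerate}
\item[(a)] $g=0$ and $2\bmax<\beta$;
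\item[(b)] $C$ is a plane cubic, and $18\beta_i<10\beta+3$ for each $P_i$ which is a flex;
\item[(c)] $C$ is canonically embedded;
\item[(d)] $d\leq2g$ and $\beta>2+\frac12(d-2N)(N-1)$.
\end{enumerate}
Then $(C,P_1,\dots,P_n)$ is $L_m$-stable for all $m\geq m_0$, where $m_0$ depends only on $d$, $N$ and the $\beta_i$.
\end{theorem}

\begin{proof}
By \eqref{mubound} it is enough to bound $\Phi$ by a negative constant depending only on $d$, $N$ and the $\beta_i$. The proof of Theorem \ref{main} does this whenever $T\leq0$. Put $B=\frac12\sum_Q(\rho_Q+1)$, so that
\begin{equation}\label{withB}
A=S-B,\qquad \Phi\leq A+2\bmax B-\beta .
\end{equation}

(a) Here $d_j\leq j$, so $S\leq1$ by Lemma \ref{convexity}(a), and $A\leq1-B$. Also $A\leq\sum\frac12e_Q(\rho_Q-1)\leq d(B-1)$. Thus $A\leq-|B-1|$, and \eqref{withB} gives $\Phi\leq2\bmax-\beta<0$.

\smallskip
(b) The proof of Proposition \ref{area} used $d\geq4$ only in Case B, so we may assume $q=1$. If some point $Q$ of $D_2$ has $\rho_Q\leq0$, then $S\leq r_0+r_1+\rho_Q=1+\rho_Q$, and \eqref{trap} gives $T\leq\frac12\rho_Q\leq0$.

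Otherwise $D_2=3Q$ for a flex $Q$. Let $\alpha$ be its linearizing weight, or $0$ if it is unmarked. Lemma \ref{convexity}(c) for the indices $0,2$ and for $0,1,2$ gives $A\leq\min\bigl(\frac32(r_0-1),\frac12-r_0\bigr)$. The sum of this minimum and $\alpha r_0$ is largest at $r_0=\frac45$. Hence
\[
\Phi\leq-\tfrac3{10}+\tfrac45\alpha-(\beta-\alpha)=\tfrac1{10}(18\alpha-10\beta-3)<0 .
\]

(c) Here $d=2N\geq4$ and $C$ is not hyperelliptic. Clifford's inequality is then strict for effective special divisors other than $0$ and $K_C$ \cite[IV.5.4]{Hart}, so $d_j\leq2j-1$ for $0<j<N$. Suppose $T>0$, and follow the proof of Proposition \ref{area} with $(\delta_j)=(0,1,3,\dots,2N-3,2N)$.

In Case A, \eqref{cheb} again forces $r_0<1$. Chebyshev's inequality over all $j<N$ gives $S\leq d/N=2$, so $q\leq3$. Then $y_d\leq0$ by Lemma \ref{convexity}(b). Hence $S\leq y_1+\dots+y_{d-1}\leq2-r_0$, and $q=2$ as before. The remaining indices are now $3,5,\dots,d-1,d$. Matched indices add up to at least $d+3$, so we reach the same contradiction.

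In Case B, Lemma \ref{convexity}(c) with all the indices gives $T\leq\frac12(1+r_{N-1})-r_0-\frac12r_1$. As $r_{N-1}\leq1/N$, this implies \eqref{r0small}. The rest is unchanged, since $r_1=1-r_0$ when $d=4$.

\smallskip
(d) We have $d\geq2N$, by Clifford's theorem if $\OO(1)$ is special and by Riemann--Roch if it is not. Put $\kappa=2+\frac12(d-2N)$. Then \eqref{clifford} and $d_1\leq1$ give $d_j\leq\kappa j$ for all $j$. By Lemma \ref{convexity}(a) and summation by parts,
\[
S+d\leq\sum_{j=0}^{N-1}(d_{j+1}-d_j)(r_j+1)=\sum_{j=1}^Nd_j(r_{j-1}-r_j)\leq\kappa(N+1).
\]
So \eqref{withB} gives $\Phi\leq S-\beta\leq2+\frac12(d-2N)(N-1)-\beta<0$.
\end{proof}

\section{Additional remarks}

\subsection{Where the savings come from}
Lemma \ref{span} does the work of both the regularity argument and the inclusion--exclusion argument of \cite[Lemmas 2.1 and 3.2]{Sw}. It gives up a fixed number of degrees instead of a fraction of $m$, so no factorization $m=(u+1)v$ is needed. Since all monomials are used, no special filtration has to be designed, and the comparison of two profiles in \cite[\S\S4--5]{Sw} becomes a Riemann sum. The convexity of the polygons then lets us avoid the staircase reduction and the linear programming of \cite{LW}, whose result is of course more general in allowing nodes.

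\subsection{How sharp are the hypotheses?}
For $g\geq9$, Example 3 shows that $2g+1$ cannot be replaced by $2g$ in Theorem \ref{main}. Example 2 shows that $d\geq4$ is needed, and that reversing the inequality in Theorem \ref{rest}(b) makes the curve unstable. By Example 1, the condition in Theorem \ref{rest}(a) is necessary. The bound on $m$ is crude, and the argument says nothing about small $m$.

\end{document}
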